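\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{The degree threshold for exactly learning CNF formulas\\ from uniform random solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-variable $k$-CNF formula in which every variable occurs in at most $d$ clauses and two clauses share at most $s$ variables. For every $1\le s<k$ we determine, up to a factor $\mathrm{poly}(k)$, the largest $d$ for which such formulas can be learned exactly from $O_k(\log n)$ uniform random solutions. The threshold is
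\[
\log_2 d=\min\bigl\{k,\;k-s+2\sqrt g\bigr\}\pm O(\log k),\qquad g=\max\Bigl\{0,\;k-s-\log_2\tbinom ks\Bigr\}.
\]
Above it, every algorithm needs $\exp(\Omega_k(n))$ samples. This resolves the trade-off problem of Feng, Yang, Yu and Zhang: for $s=\zeta k$, the best constant in the condition $k\gtrsim C(\zeta)\log_2 d$ is $1/(1-\zeta)$. Valiant's algorithm attains this constant for $\zeta<\zeta_0\approx0.227$ and does not for $\zeta>\zeta_0$. With one extra counting test it attains the constant for all $\zeta$, using an optimal $\Theta(k2^k\log n)$ samples.
\end{abstract}

\section{Introduction}

A CNF formula $\Phi=(V,\cC)$ on $n$ Boolean variables is a \emph{$(k,d,s)$-CNF formula} if each clause $c$ has a set $\vbl(c)$ of exactly $k$ variables, each variable occurs in at most $d$ clauses, and any two clauses have at most $s$ variables in common. Write $\mu_\Phi$ for the uniform distribution on the solutions of $\Phi$. An algorithm \emph{exactly learns} $\Phi$ if, given $n,k,d,s$ and independent samples from $\mu_\Phi$, it outputs a CNF formula with the same solutions as $\Phi$. This is structure learning for a Markov random field with hard constraints of order $k$. The classical method is the following.

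\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Valiant's algorithm~\cite{Val84}.} Output the conjunction of all $k$-clauses that no sample violates.}}
\end{center}

Feng, Yang, Yu and Zhang~\cite{FYYZ25} proved that $O_k(\log n)$ samples suffice for this algorithm in two settings (throughout, $\log=\log_2$). The first is $s=k^{1-\eta}$ and $k\ge\log d+O(k^{1-\eta/2})+O_\eta(1)$. The second is $s=\zeta k$ and $k\ge C(\zeta)\log d+o(k)+O_\zeta(1)$, where
\[
C(\zeta)=\frac1{1-\sqrt{2\zeta}}\quad\text{for }\zeta<3-2\sqrt2,\qquad C(\zeta)=\frac2{1-\zeta}\quad\text{otherwise.}
\]
They also proved that $(k,k,k-1)$-CNF formulas require exponentially many samples, and they asked for the precise trade-off between the degree condition and the sample complexity. We find this trade-off for every intersection size, up to factors of $\mathrm{poly}(k)$ in the degree.

\subsection{Our results: The threshold for exact learning}

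Throughout, $1\le s<k$ and $d\ge1$ are integers, and
\[
r=k-s,\qquad g=\max\Bigl\{0,\;r-\log\tbinom ks\Bigr\},\qquad \kappa=\min\bigl\{k,\;r+2\sqrt g\bigr\}.
\]
Let $T^*(n,k,d,s)$ be the least number of samples with which some algorithm, of any running time, exactly learns every satisfiable $n$-variable $(k,d,s)$-CNF formula with probability at least $1/3$. Asymptotic notation without a subscript hides only absolute constants.

\begin{theorem}[Degree threshold]\label{thm:main}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\log d\le\kappa-C_0\log k$, then every $(k,d,s)$-CNF formula can be exactly learned with probability at least $1-\delta$, in time $O_k(n^kT)$, from
\[
T=O\Bigl(k2^k\exp\bigl(k^9d2^{s-k}\bigr)\log\frac n\delta\Bigr)=O_k\Bigl(\log\frac n\delta\Bigr)\quad\text{samples.}
\]
\item[(b)] If $\log d\ge\kappa+C_0\log k$, then $T^*(n,k,d,s)\ge\exp(\Omega_k(n))$.
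\end{enumerate}
\end{theorem}

Let $H_2$ be the binary entropy function, and let $\zeta_0\approx0.2271$ be the root of $H_2(\zeta)=1-\zeta$ in $(0,1)$. For large $k$ the threshold has three regimes.
\begin{itemize}
\item For $s\le(2-o(1))\sqrt k$ we have $\kappa=k$. Intersections of this size cost only a factor $\mathrm{poly}(k)$ relative to the local lemma bound for satisfiability.
\item For larger $s\le\zeta k$, with $\zeta<\zeta_0$ fixed, we have $\kappa=k-s+\Theta_\zeta(\sqrt k)$.
\item For $s\ge\zeta k$, with $\zeta>\zeta_0$ fixed, we have $\kappa=k-s$.
\end{itemize}
Thus for $s=k^{1-\eta}$ the slack $O(k^{1-\eta/2})$ of~\cite{FYYZ25} becomes $O(\log k)$ when $\eta\ge1/2$. When $\eta<1/2$, the necessary and sufficient slack is $k^{1-\eta}-(2+o(1))\sqrt k$.

\subsection{Our results: Optimal sample complexity and Valiant's algorithm}

For large intersections we add one test to Valiant's algorithm.

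\begin{center}
\fbox{\parbox{0.92\textwidth}{\textbf{Filtered algorithm.} Output the conjunction of all $k$-clauses $c$ such that no sample violates $c$, and the fraction of samples making exactly one literal of $c$ true is at least $q_0=(k-r/16)2^{-k}$.}}
\end{center}

\begin{theorem}\label{thm:filter}
If $k\ge s+\log d+\log(k/s)+8$, then from $T\ge2^{13}k2^k\ln(2n/\delta)$ samples the filtered algorithm recovers the clause set of any $(k,d,s)$-CNF formula with probability at least $1-\delta$. It runs in time $O_k(n^kT)$.
\end{theorem}

Theorems~\ref{thm:filter} and~\ref{thm:main}(b) together identify the optimal constant $C(\zeta)$.

\begin{corollary}\label{cor:zeta}
Fix $\zeta\in(0,1)$ and let $s=\lfloor\zeta k\rfloor\ge1$. There is a constant $A_\zeta$ such that
\[
\begin{aligned}
k\ge\tfrac1{1-\zeta}\log d+A_\zeta&\quad\Longrightarrow\quad T^*(n,k,d,s)=O(k2^k\log n),\\
k\le\tfrac1{1-\zeta}\log d-A_\zeta\sqrt k&\quad\Longrightarrow\quad T^*(n,k,d,s)\ge\exp(\Omega_k(n)).
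\end{aligned}
\]
\end{corollary}

The next result shows that the sample bound in Theorem~\ref{thm:filter} is optimal up to an absolute constant, for constant $\delta$. It also shows that the exponential dependence on $d2^{s-k}$ in Theorem~\ref{thm:main}(a) is necessary.

\begin{theorem}\label{thm:lower}
For $n\ge n_0(k,d)$, we have $T^*(n,k,d,s)=\Omega\bigl(2^k\max\{k,\exp(d2^{s-k})\}\log n\bigr)$.
\end{theorem}

Finally, we determine when the extra test is needed.

\begin{theorem}[Valiant's algorithm]\label{thm:valiant}
With $C_0$ as above, the following hold.
\begin{enumerate}
\item[(a)] If $g\ge7\log k$, then Valiant's algorithm achieves Theorem~\ref{thm:main}(a). This covers $s\le\zeta k$ for every fixed $\zeta<\zeta_0$ and all large $k$.
\item[(b)] If $\log d\le k-\sqrt{sk}-C_0\log k$, then it exactly learns any $(k,d,s)$-CNF formula from $O(k2^k\log(n/\delta))$ samples, with probability at least $1-\delta$.
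\item[(c)] For every $\zeta\in(\zeta_0,1)$ there is $\varepsilon>0$ such that, for large $k$, $s=\lfloor\zeta k\rfloor$ and $\log d\ge(1-\zeta-\varepsilon)k$, it needs $\exp(\Omega_k(n))$ samples to succeed with probability $1/3$ on some satisfiable $(k,d,s)$-CNF formulas.
\end{enumerate}
\end{theorem}

Part (b) gives the constant $1/(1-\sqrt\zeta)$, which is smaller than that of~\cite{FYYZ25} for every $\zeta$.

\subsection{Related works and open problems}

\paragraph{Related works}
The closest work is~\cite{FYYZ25}. From it we take the reduction of Valiant's algorithm to \emph{resilience} (used earlier for pairwise constraints in~\cite{BGS14,BCSV20}), the pinning of an extra variable to remove a nearly parallel clause, the use of forcing chains for lower bounds, and the family of disjoint clauses used with Fano's inequality. A sequel by Feng, Yu and Zhang~\cite{FYZ26} gives near-tight sample bounds for Valiant's algorithm. We did not have its full text and use none of its results; any overlap should be credited to it. By Theorem~\ref{thm:valiant}(c), no analysis of Valiant's algorithm can give Theorem~\ref{thm:main}(a) or Corollary~\ref{cor:zeta} in full.

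Scheder~\cite{Sch08,Sch09} bounded the size of unsatisfiable formulas with small intersections, following work on hypergraph coloring that began with Erd\H os and Lov\'asz~\cite{EL75}. We adapt his construction by greedy packing and random signs, and his counting of clauses through their frequent variables. Forcing a variable with a minimally unsatisfiable formula is a device of Kratochv\'il, Savick\'y and Tuza~\cite{KST93}. The backtracking process in Section~\ref{sec:back} is of a standard kind (see~\cite{AIS19}). Our analysis of it builds on resampling tables~\cite{MT10}, witness DAGs~\cite{HH17} and heaps of pieces~\cite{Vie86}.

\paragraph{Open problems}
We do not determine the polynomial factor in the threshold. For $\zeta>\zeta_0$, the best constant for Valiant's algorithm lies in $\bigl(\frac1{1-\zeta},\frac1{1-\sqrt\zeta}\bigr]$, and its value is open. Our two bounds on it come from the Gilbert--Varshamov and Johnson bounds for constant-weight codes.

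\section{Technical overview}

Fix a candidate clause $c^*$ with variable set $S$ and forbidden assignment $\sigma$.

\paragraph{Recognizing true clauses}
If $c^*\in\cC$, every other clause has at least $r$ variables outside $S$. For $d\ll2^r$, the $k$ Hamming neighbors of $\sigma$ then have nearly their uniform probability. Suppose instead that $c^*\notin\cC$ but $\sigma$ is rare. The clauses that rule out $\sigma$ miss many variables of $S$, so they also rule out many neighbors of $\sigma$. The filter detects this deficit, and needs no resilience.

\paragraph{The term $2\sqrt g$}
Let $d=2^{r+x}$, pin $S$ to $\sigma$, and ignore factors of $\mathrm{poly}(k)$ in $d$. A random assignment violates about $2^{x-\ell}$ of the clauses with $s+1-\ell$ variables in $S$. We can restore the local lemma condition for these clauses by randomly pinning about $2^{x-\ell}$ overloaded variables. A clause is determined by any $s+1$ of its variables, so only about $\binom ks2^{\ell(x-\ell)}$ of them acquire $s+1$ pinned variables. Each of those is then violated with probability about $2^{-r}$. The total risk is $2^{\ell(x-\ell)-g}$, which is small for all $\ell$ exactly when $x<2\sqrt g$. The matching lower bound uses $\ell\approx\sqrt g$.

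The classes must be treated one at a time, from large $\ell$ to small, because later classes need far more pinned variables than earlier ones can tolerate. We protect the earlier classes by backtracking. The main technical point, Lemma~\ref{lem:back}(ii), is that the count above remains valid despite the repeated attempts that backtracking creates.

\section{Learning with the filtered algorithm}

\subsection{Preliminaries of Lov\'asz local lemma}

Truth values are $0$ and $1$. The \emph{weight} of a clause is $p(c)=2^{-|\vbl(c)|}$. For a partial assignment $\rho$, let $p(c\mid\rho)$ be the probability that a uniform extension of $\rho$ violates $c$. The weight of a family is the sum of the weights of its members. The family $\cK|_\rho$ is obtained from $\cK$ by deleting satisfied clauses and false literals; clauses that become equal are kept as separate members. The \emph{load} of a variable is the total weight of the clauses containing it. A family is \emph{$\lambda$-light} if its clauses have between $1$ and $k$ variables and all loads are at most $\lambda$.

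We use the local lemma in the form of Haeupler, Saha and Srinivasan~\cite{HSS11}. Consider events determined by independent variables, and write $\sim$ for sharing a variable. Suppose numbers $x(B)\in(0,1)$ satisfy $\Pr[B]\le x(B)\prod_{B'\sim B,\,B'\ne B}(1-x(B'))$ for all bad events $B$. Then with positive probability no bad event occurs. Conditioned on this, any event $E$ has probability at most $\Pr[E]\prod_{B\sim E}(1-x(B))^{-1}$.

\begin{lemma}\label{lem:lll}
Let $\lambda\le1/(10k)$.
\begin{enumerate}
\item[(i)] A $\lambda$-light formula $G$ is satisfiable, and $\mu_G(E)\le\frac54\Pr[E]$ for every event $E$ on at most $k$ variables, where $\Pr$ is the uniform measure.
\item[(ii)] Let $\rho$ have domain $H$. If $\Phi|_\rho$ is $\lambda$-light and the clauses of $\Phi$ that meet $H$ have total weight at most $w$ given $\rho$, then $\mu_\Phi(X_H=\rho)\ge2^{-|H|}e^{-2w}$.
\end{enumerate}
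\end{lemma}

\begin{proof}
For (i), take $x(c)=2p(c)$. The product of $1-x(c)$ over the clauses meeting a set of at most $k$ variables is at least $1-2k\lambda\ge4/5$.

For (ii), let $Z$ count the assignments of $V\setminus H$ that satisfy all clauses disjoint from $H$. Then $\Phi$ has at most $2^{|H|}Z$ solutions. Add the other clauses $c$ of $\Phi|_\rho$ one at a time. By (i), each keeps at least a fraction $1-\frac54p(c)\ge e^{-2p(c)}$ of the solutions. So $\Phi|_\rho$ has at least $e^{-2w}Z$ solutions.
\end{proof}

\subsection{Separating true and spurious clauses (Proof of Theorem~\ref{thm:filter})}

The hypothesis of Theorem~\ref{thm:filter} says that $L:=kd2^{-r}/s\le2^{-8}$. All loads in $\Phi$ are at most $d2^{-k}=Ls2^{-s}/k\le1/(10k)$. Call a $k$-clause \emph{spurious} if it is not in $\cC$ and is violated under $\mu_\Phi$ with probability less than $2^{-k}/8$. Let $q(c^*)$ be the probability under $\mu_\Phi$ that exactly one literal of $c^*$ is true, and put $\Delta=r2^{-k}/25$.

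\begin{lemma}\label{lem:gap}
If $c^*\in\cC$, then $q(c^*)\ge q_0+\Delta$. If $c^*$ is spurious, then $q(c^*)\le q_0-\Delta$, and $c^*$ shares more than $s$ literals with some clause of $\cC$.
\end{lemma}

\begin{proof}
Let $S=\vbl(c^*)$, let $\sigma$ be the forbidden assignment, and let $\sigma^u$ be $\sigma$ with $u\in S$ flipped. Put $t(c)=|\vbl(c)\cap S|$, so that $\sum_{c\in\cC}t(c)\le kd$. Let $y\in\{0,1\}^{V\setminus S}$ be a uniform solution of the clauses with $t(c)=0$. By Lemma~\ref{lem:lll}(i),
\begin{equation}\label{eq:single}
\Pr_y[(\tau,y)\text{ violates }c]\le\tfrac54\,2^{t(c)-k}\qquad\text{for all }\tau\in\{0,1\}^S.
\end{equation}
Let $f(\tau)=\Pr_y[(\tau,y)\text{ violates }\Phi]$, let $\bar f$ be its average over $\tau$, and let $\Sigma=\sum_{u\in S}f(\sigma^u)$. Then
\[
\mu_\Phi(X_S=\tau)=2^{-k}\,\frac{1-f(\tau)}{1-\bar f},\qquad q(c^*)=2^{-k}\,\frac{k-\Sigma}{1-\bar f}.
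\]
Only a fraction $2^{-t(c)}$ of the assignments $\tau$ can lead to a violation of $c$. Hence $\bar f\le\frac54kd2^{-k}=\frac54Ls2^{-s}$. Since $k\le r(s+1)$ and $s(s+1)2^{-s}\le3/2$, we get $k\bar f\le2Lr\le r/128$.

\emph{Suppose $c^*\in\cC$.} Every $\sigma^u$ satisfies $c^*$. Any other clause meeting $S$ has $1\le t\le s$, where $t=t(c)$. At most $k-t$ of the $\sigma^u$ falsify all its literals on $S$: exactly $k-t$ if $\sigma$ does, and at most one otherwise. With $j=s-t$ we have $k-t\le r(1+j)$ and $s\le t(1+j)$, so
\[
(k-t)2^{t-k}\le(1+j)^22^{-j}\cdot\frac ts\,r2^{-r}\le\frac94\cdot\frac ts\,r2^{-r}.
\]
By~\eqref{eq:single}, $\Sigma\le\frac54\cdot\frac94Lr\le r/64$. Thus $q(c^*)\ge(k-r/64)2^{-k}\ge q_0+\Delta$.

\emph{Suppose $c^*$ is spurious.} Then $f(\sigma)>7/8$. At most one clause has $t(c)>k-r/2$, since two of them would share more than $s$ variables. If that clause has $t(c)=k$, then $\sigma$ satisfies it, as it differs from $c^*$. Otherwise $(\sigma,y)$ violates it with probability at most $5/8$. So with probability at least $1/4$, $(\sigma,y)$ violates a clause that misses at least $r/2$ variables of $S$. Flipping any one of these leaves the clause violated. Hence $\Sigma\ge r/8\ge k\bar f$, which implies $2^kq(c^*)\le k$. It follows that
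\[
2^kq(c^*)=k-\Sigma+\bar f\,2^kq(c^*)\le k-\frac r8+\frac r{128},
\]
so $q(c^*)\le q_0-\Delta$.

Finally, $2^t/t$ is nondecreasing on the positive integers. So by~\eqref{eq:single} the clauses with $1\le t(c)\le s$ contribute at most $\frac54L<7/8$ to $f(\sigma)$. Some clause with $t(c)>s$ therefore has all its literals on $S$ falsified by $\sigma$. These are literals of $c^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
There are at most $(2n)^k$ candidate clauses. One that is neither in $\cC$ nor spurious passes the first test with probability at most $\exp(-T2^{-k}/8)$. So all of these are rejected, except with probability at most $\delta/2$.

By Lemma~\ref{lem:gap} and $|\cC|\le nd\le n2^r$, the number of true or spurious clauses is at most $|\cC|\binom kr(2n)^r\le(2n)^{3r}$. True clauses always pass the first test. For the second test, apply the Chernoff bound to the success probabilities $q_0\pm\Delta$, which lie in $[\Delta,k2^{-k}]$. By monotonicity, each true or spurious clause is misclassified with probability at most
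\[
\exp\Bigl(-\frac{T\Delta^2}{3k2^{-k}}\Bigr)=\exp\Bigl(-\frac{Tr^2}{1875\,k2^k}\Bigr)\le\Bigl(\frac\delta{2n}\Bigr)^{4r}.
\]
These probabilities sum to at most $\delta/2$.
\end{proof}

\section{Resilience up to the threshold}

Following~\cite{FYYZ25}, call $\Phi$ \emph{$\theta$-resilient} if every $k$-clause is violated under $\mu_\Phi$ with probability either $0$ or at least $\theta$. By a union bound over all $k$-clauses, Valiant's algorithm then succeeds with probability $1-\delta$ once $T\ge\theta^{-1}(k\ln(2n)+\ln(1/\delta))$. In this section $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:res}
If $g\ge7\log k$ and $\log d\le\kappa-17\log k$, then every $(k,d,s)$-CNF formula is satisfiable and $\theta$-resilient with $\theta=2^{-k-2}\exp(-k^9d2^{s-k})$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:valiant}(a)]
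Take $C_0\ge\max\{17,k_0\}$, so that the hypothesis forces $k\ge k_0$. If $g\ge7\log k$, apply Lemma~\ref{lem:res}. Otherwise $\log d\le r+2\sqrt{7\log k}-17\log k\le r-\log k-8$, and Theorem~\ref{thm:filter} applies. For $s\le\zeta k$ with $\zeta<\zeta_0$, we have $g\ge(1-\zeta-H_2(\zeta))k\ge7\log k$ for large $k$.
\end{proof}

\subsection{A backtracking process}\label{sec:back}

Let $G$ be $\lambda$-light with $\lambda\le1/(200k)$, and let $N\ge1$. Take a table of independent uniform bits, with a column $\omega_{v,1},\omega_{v,2},\dots$ for each variable $v$. The process keeps a partial assignment $\tau$, initially empty, and pointers $i_v$, initially $1$. It makes at most $N$ steps of the following form.
\begin{enumerate}
\item A deterministic rule, which sees only the entries read so far, either stops the process or picks an unassigned variable $v$.
\item The process \emph{reads} $\omega_{v,i_v}$ and sets $\tau(v)$ to this value.
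\item If $\tau$ now violates a clause of $G$, the first such clause is \emph{erased}: its variables become unassigned and their pointers increase by one.
\end{enumerate}
Every newly violated clause contains $v$, so between steps $\tau$ violates no clause of $G$. Let $X=(\omega_{v,i_v})_v$. The current entries of unassigned variables have not been read. Hence, given the past, $X$ is a uniform extension of $\tau$.

Let $U$ be the set of variables that are ever picked. For any clause $c$ with at most $k$ variables, let $Y(c)$ be the number of distinct pointer vectors $(i_v)_{v\in\vbl(c)}$ at which $X$ violates $c$, counted at the start and after each step.

\begin{lemma}\label{lem:back}
The following hold for every rule.
\begin{enumerate}
\item[(i)] $\E[Y(c)]\le(1+3\lambda)^kp(c)$.
\item[(ii)] Let $a\ge1$, and let $\cK$ be a family of clauses with at most $k$ variables each. Suppose that for every set of $a$ variables, the members of $\cK$ containing that set have total weight at most $\beta$. Then
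\[
\E\sum_{c\in\cK}Y(c)\,\one\{|\vbl(c)\cap U|\ge a\}\le(1+3\lambda)^k(4kN)^a\beta.
\]
\end{enumerate}
\end{lemma}

Part (i) is a version of the usual bound on the Moser--Tardos distribution~\cite{HSS11}. Part (ii) says that the adaptively chosen set $U$ is hardly worse than a fixed set of size $N$.

\begin{proof}
A \emph{heap} is a finite sequence of clauses of $G$, repetitions allowed, taken up to swaps of adjacent variable-disjoint terms. A \emph{block} $D$ is either a nonempty heap with connected intersection graph, or a single variable, viewed as having no terms. Write $V(D)$ for its variables, $|D|$ for its number of terms, $m_D(v)$ for the number of terms containing $v$, and $p(D)$ for the product of the weights of its terms.

The table \emph{agrees} with $D$ if, for all $v$ and $j\le m_D(v)$, the entry $\omega_{v,j}$ falsifies the literal of $v$ in the $j$th term containing $v$. This has probability $p(D)$. At any time the erased clauses split into connected heaps. Together with the remaining single variables, these are variable-disjoint blocks. The table agrees with each such block $D$, and $i_v=m_D(v)+1$ for $v\in V(D)$.

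\emph{Counting blocks.} We claim that, for every variable $v$,
\begin{equation}\label{eq:blocks}
\sum_{D:\;v\in V(D),\;|D|\ge1}e^{|D|}p(D)\le3\lambda.
\end{equation}
Given a block with $j$ terms, label the first term containing $v$ by $1$, and label the others by $2,\dots,j$ in any of $(j-1)!$ ways. This gives a tuple $(b_1,\dots,b_j)$ of clauses and an acyclic orientation, from earlier to later, of its connected intersection graph. These data determine the block and the labeling.

By deletion--contraction, a graph has at most as many acyclic orientations as acyclic edge sets. In a connected graph on $j$ vertices, the latter number is at most $2^{j-1}$ times the number of spanning trees. For each of the $j^{j-2}$ trees on $[j]$, sum $\prod_ip(b_i)$ over the tuples in which $b_1$ contains $v$ and tree neighbors intersect. The result is at most $\lambda(k\lambda)^{j-1}$. So the blocks with $j$ terms have total weight at most
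\[
\lambda(2k\lambda)^{j-1}\frac{j^{j-2}}{(j-1)!}\le\lambda(2ek\lambda)^{j-1}.
\]
The sum in~\eqref{eq:blocks} is therefore at most $e\lambda/(1-2e^2k\lambda)\le3\lambda$.

\emph{Part (i).} A \emph{cover} of $c$ is a set of variable-disjoint blocks that each meet $\vbl(c)$ and together contain it. The cover \emph{occurs} if the table agrees with all its blocks, and $c$ is violated by the entries $\omega_{v,m_D(v)+1}$, where $D$ is the block containing $v$. This has probability $p(c)\prod_Dp(D)$. Distinct pointer vectors counted by $Y(c)$ give distinct occurring covers. Charge each block with $|D|\ge1$ to its first variable in $\vbl(c)$. By~\eqref{eq:blocks}, the sum of $\prod_Dp(D)$ over all covers is at most $(1+3\lambda)^k$. This proves (i).

\emph{Part (ii).} List $U$ as $v_1,v_2,\dots$ in the order in which the variables are first picked. Let $\first(D)=\min\{j:v_j\in V(D)\}$, with $\min\emptyset=\infty$. Consider an occurring cover of a clause $c$ with $|\vbl(c)\cap U|\ge a$, and order its blocks by $\first$. Let $D_1,\dots,D_h$ be the shortest initial segment containing at least $a$ variables of $c$, and call the other blocks \emph{late}. Then $h\le a$, and the values $j_i=\first(D_i)$ satisfy $j_1<\dots<j_h\le N$. We fix $h$ and $j_1,\dots,j_h$ and bound their contribution.

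For fixed variable-disjoint blocks $D_1,\dots,D_h$, let $A_0$ be the sure event, and define
\[
B_i=A_{i-1}\cap\{\first(D_i)=j_i\},\qquad A_i=B_i\cap\{\text{the table agrees with }D_i\}.
\]
Two tables that coincide outside the columns of $V(D_i)$ produce the same run until a variable of $V(D_i)$ is picked. Hence $B_i$ is determined by the other columns, and $\Pr[A_i]=p(D_i)\Pr[B_i]$.

Now fix $c$ and the late blocks as well. For the same reason, the event that $B_h$ holds and all late blocks have $\first>j_h$ is determined by the columns outside $D_h$ and the late blocks. All but at most $a-1$ variables of $c$ lie in $D_h$ or in a late block. So the probability that this cover occurs with this ordering is at most
\[
\Pr[B_h]\,p(D_h)\cdot2^{a-1}p(c)\prod_{D\text{ late}}p(D)=\Pr[A_h]\cdot2^{a-1}p(c)\prod_{D\text{ late}}p(D).
\]
Summing the last product over the late blocks gives at most $(1+3\lambda)^k$, as in (i).

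Put $M=\sum_{i\le h}|V(D_i)|$ and $\gamma(D)=(1+1/k)^{|V(D)|}$. The members of $\cK$ with at least $a$ variables in $D_1,\dots,D_h$ have total weight at most
\[
\binom Ma\beta\le k^a(1+1/k)^M\beta=k^a\beta\prod_{i\le h}\gamma(D_i).
\]
By~\eqref{eq:blocks}, $\sum_{D:\,v\in V(D)}\gamma(D)p(D)\le1+1/k+3\lambda\le2$ for every $v$. On $B_i$, the block $D_i$ contains $v_{j_i}$. Thus, for fixed $D_1,\dots,D_{i-1}$,
\[
\sum_{D_i}\gamma(D_i)\Pr[A_i]=\E\sum_{D_i}\gamma(D_i)p(D_i)\one_{B_i}\le2\Pr[A_{i-1}].
\]
Applying this for $i=h,\dots,1$ bounds the contribution by $(1+3\lambda)^k2^{a-1}k^a\beta\,2^h$. It remains to sum over $h$ and $j_1,\dots,j_h$, using $\sum_{h=1}^a(2N)^h\le2(2N)^a$.
\end{proof}

\subsection{The initial pinning}\label{sec:init}

Fix a $(k,d,s)$-CNF formula $\Phi$ and a $k$-clause $c^*\notin\cC$ with forbidden assignment $\sigma$. At most one clause of $\Phi$ has more than $(k+s)/2$ variables in $\vbl(c^*)$. If there is one and $\sigma$ does not satisfy it, then it has a variable outside $\vbl(c^*)$, and we pin one such variable so as to satisfy it. We obtain a partial assignment $\rho_*$ that extends $\sigma$ and has domain $S$, where $|S|\le k+1$.

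The exceptional clause is satisfied by $\rho_*$, and we ignore it from now on. Let $\cC_t$ consist of the other clauses with exactly $t$ variables in $S$. It is empty for $t>t_1:=\lfloor(k+s)/2\rfloor+1$. We write $\cC_{\le t}$, $\cC_{>t}$ and so on for unions of these classes.

\begin{proof}[Proof of Theorem~\ref{thm:valiant}(b)]
The classes with $1\le t\le\sqrt{s(k+1)}$ have total weight at most $(k+1)d2^{\sqrt{sk}+1-k}$ given $\rho_*$. For the other classes we use the Johnson bound: if $t^2>s(k+1)$, a family of $t$-subsets of a $(k+1)$-set with pairwise intersections at most $s$ has at most $(k+1)(t-s)/(t^2-s(k+1))$ members. Taking the least such integer $t$ shows that at most $(k+1)^2$ clauses have more than $\sqrt{s(k+1)}$ variables in $S$. Each has weight at most $2^{t_1-k}\le2^{1-r/2}$, and $r\ge k-\sqrt{sk}\ge17\log k$.

So the clauses meeting $S$ have total weight at most $k^{-3}$, and $\Phi|_{\rho_*}$ is $2k^{-3}$-light. Lemma~\ref{lem:lll}(ii) gives resilience with $\theta=2^{-k-2}$.
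\end{proof}

For the rest of this section, assume the hypotheses of Lemma~\ref{lem:res}. They imply $s<k/4$. Indeed, $\binom ks\ge(k/r)^r\ge2^r$ for $s\ge k/2$, and $\binom ks\ge2^{kH_2(1/4)}/(k+1)\ge2^{3k/4}\ge2^r$ for $k/4\le s\le k/2$. In both cases $g$ would be $0$.

\begin{lemma}\label{lem:large}
$p(\cC_{>s}\mid\rho_*)\le k^{-5}$.
\end{lemma}

\begin{proof}
Each $(s+1)$-subset of $S$ lies in at most one clause, so $\sum_{t>s}|\cC_t|\binom t{s+1}\le\binom{k+1}{s+1}$. Therefore
\[
p(\cC_{>s}\mid\rho_*)\le\max_{s<t\le t_1}\phi(t),\qquad\phi(t)=2^{t-k}\binom{k+1}{s+1}\Big/\binom t{s+1}.
\]
The ratio $\phi(t)/\phi(t-1)=2(1-(s+1)/t)$ increases with $t$, so the maximum is at an endpoint. At the lower endpoint, $\phi(s+1)\le(k+1)2^{-g}\le k^{-5}$. For $t>t_1$, using $k\ge4s+1$, we have $(s+1)/t\le(2s+2)/(5s+4)\le4/9$, so the ratio is at least $10/9$. Since $\phi(k+1)=2$ and $k+1-t_1\ge3k/8$, we get $\phi(t_1)\le2(9/10)^{3k/8}\le k^{-5}$.
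\end{proof}

\subsection{Restoring the local lemma condition}

Set
\[
\lambda=k^{-3},\qquad\lambda_0=d2^{-k}\le k^{-17},\qquad W_t=(k+1)\lambda_02^t.
\]
At most $(k+1)d$ clauses meet $S$, so $p(\cC_t\mid\rho_*)\le W_t$ for $1\le t\le s$. Let $t_0$ be the largest $t\in\{0,\dots,s\}$ with $W_t\le\lambda/4$.

Let $\rho$ extend $\rho_*$ and have domain $H$. Define $\cB(\rho)$ to be the clauses of $\cC_0$ that meet $H$. Define $\cD_t(\rho)$ to be the clauses of $\cC_{\ge t}$ with more than $s$ variables in $H$. Our potential is
\[
\Psi_t(\rho)=\sum_{j=1}^s\frac{p(\cC_j\mid\rho)}{W_j}+\frac{p(\cB(\rho)\mid\rho)}{W_t}+k^5\,p(\cD_t(\rho)\mid\rho).
\]

\begin{lemma}\label{lem:stage}
For every $t_0\le t\le s$ there is an extension $\rho_t$ of $\rho_*$, with domain $H_t$, such that
\begin{enumerate}
\item[(I1)] $\cC_{\le t}|_{\rho_t}$ is $\lambda$-light;
\item[(I2)] $|H_t\setminus S|\le4k^7W_t$;
\item[(I3)] $\Psi_t(\rho_t)\le(1+1/k)^t(s+1+2t)$, which is at most $3k$.
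\end{enumerate}
\end{lemma}

\begin{proof}
For $t=t_0$ take $\rho_*$. All loads are at most $\lambda_0+2W_{t_0}\le\lambda$, and $\Psi_{t_0}(\rho_*)\le s+1$ by Lemma~\ref{lem:large}.

Let $t>t_0$, and write $\rho=\rho_{t-1}$ and $H=H_{t-1}$. Put $N=\lceil k^7W_t\rceil$. Since $W_t>\lambda/4$, we have $N\le2k^7W_t$. Run the backtracking process on $V\setminus H$ with $G=\cC_{<t}|_\rho$. With $F=\cC_{\le t}|_\rho$, the rule picks the first unassigned variable whose load in $F|_\tau$ exceeds $\lambda$, and stops if there is none. Let $R$ be the number of entries read, and let $\rho'$ be the union of $\rho$ and the final $\tau$. Note that $(1+3\lambda)^k\le1+4k^{-2}\le2$.

The family $\cK_0=\cC_0\setminus\cB(\rho)$ is untouched by $\rho$, so its loads are at most $\lambda_0$. Lemma~\ref{lem:back}(ii) with $a=1$ gives
\begin{equation}\label{eq:fresh}
\E\sum_{c\in\cK_0}Y(c)\one\{\vbl(c)\cap U\ne\emptyset\}\le8kN\lambda_0\le W_t.
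\end{equation}

\emph{The process usually stops early.} The load of a picked variable $v$ is the conditional expected number of clauses of $F$ that contain $v$ and are violated by $X$. No entry is read twice. So a given pointer vector of $c$ is current at the start of at most $k$ steps that pick a variable of $c$. Summing over the steps gives
\[
\lambda\,\E[R]\le k\,\E\sum_{c\in F}Y(c)\one\{\vbl(c)\cap U\ne\emptyset\}.
\]
By (I3), $F\setminus\cK_0$ has weight at most $3kW_t$. Lemma~\ref{lem:back}(i) and~\eqref{eq:fresh} bound the right side by $k(6k+1)W_t$. Hence $\Pr[R=N]\le7k^{-2}$.

\emph{The potential grows slowly.} Given the run, $p(c\mid\rho')$ is the probability that the final $X$ violates $c|_\rho$. Thus, for any clause $c$ not satisfied by $\rho$ and any event $E$ determined by the run,
\[
\E[p(c\mid\rho')\one_E]\le\E[Y(c|_\rho)\one_E].
\]
By Lemma~\ref{lem:back}(i), the terms already present in $\Psi_{t-1}(\rho)$ contribute at most $(1+4k^{-2})\Psi_{t-1}(\rho)$ to $\E[\Psi_t(\rho')]$. By~\eqref{eq:fresh}, the clauses in $\cB(\rho')\setminus\cB(\rho)$ contribute at most $1$.

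A clause in $\cD_t(\rho')\setminus\cD_{t-1}(\rho)$ belongs to some $\cC_j$ with $t\le j\le s$. It has $b$ variables in $H\setminus S$, where $j+b\le s$, and at least $a=s+1-j-b\ge1$ variables in $U$. Fix $j$ and $b$, and put $\ell=a+b=s+1-j$ and $M=8k^8W_j$. Both $4kN$ and $|H\setminus S|$ are at most $M$.

A clause with these parameters is determined by its variables in $H$ together with any $a$ of its other variables. Its weight given $\rho$ is at most $2^{s-k}$. So Lemma~\ref{lem:back}(ii) applies to these clauses with
\[
\beta=\binom{k+1}jM^b2^{s-k}\le2\binom ksM^b2^{s-k}=2^{1-g}M^b.
\]
It bounds their expected contribution to $p(\cD_t(\rho')\mid\rho')$ by $4\cdot2^{-g}M^\ell$. The hypothesis $d\le k^{-17}2^{r+2\sqrt g}$ gives $M\le32k^{-8}2^{2\sqrt g-\ell}$. Since $\ell(2\sqrt g-\ell)\le g$, we obtain
\[
4\cdot2^{-g}M^\ell\le128k^{-8}.
\]
There are at most $s^2\le k^2/16$ pairs $(j,b)$. Their total contribution to $\E[\Psi_t(\rho')]$ is at most $k^5\cdot8k^{-6}\le1$. Altogether,
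\[
\E[\Psi_t(\rho')]\le(1+4k^{-2})\Psi_{t-1}(\rho)+2.
\]

\emph{Choosing an outcome.} Since $\Psi_t\ge0$, some outcome has $R<N$ and
\[
\Psi_t(\rho')\le\frac{1+4k^{-2}}{1-7k^{-2}}\bigl(\Psi_{t-1}(\rho)+2\bigr)\le(1+1/k)\bigl(\Psi_{t-1}(\rho)+2\bigr).
\]
Let $\rho_t$ be this $\rho'$. Then (I3) holds, and (I2) follows from $4k^7W_{t-1}+N\le4k^7W_t$. The rule stopped the process, so all loads in $\cC_{\le t}|_{\rho_t}$ are at most $\lambda$. Backtracking ensures that no clause of $\cC_{<t}$ is violated. A violated clause of $\cC_t$ would lie in $\cD_t(\rho_t)$ and contribute $k^5>3k$ to the potential. This proves (I1).
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
The formula is $\lambda_0$-light, hence satisfiable. Clauses of $\cC$ are never violated, so fix $c^*\notin\cC$ and take $\rho_s$ from Lemma~\ref{lem:stage}. As $\cC_{>s}\subseteq\cD_s(\rho_s)$, (I3) gives $p(\cC_{>s}\mid\rho_s)\le3k^{-4}\le\lambda$. Together with (I1), this shows that $\Phi|_{\rho_s}$ is $2\lambda$-light. By (I3) again, the clauses meeting $H_s$ have total weight at most $3kW_s+\lambda$. Lemma~\ref{lem:lll}(ii) and (I2) show that $c^*$ is violated with probability at least
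\[
2^{-k-1-4k^7W_s}e^{-6kW_s-2\lambda}\ge2^{-k-2}e^{-4k^7W_s}\ge2^{-k-2}\exp(-k^9d2^{s-k}).\qedhere
\]
\end{proof}

\section{Information-theoretic lower bounds}

\subsection{Logarithmic lower bounds (Proof of Theorem~\ref{thm:lower})}

\begin{lemma}\label{lem:rare}
Let $\Phi$ and $\Phi\wedge c^*$ be satisfiable $(k,d,s)$-CNF formulas on $n'\le n$ variables. Suppose $c^*$ is violated under $\mu_\Phi$ with probability $\pi\in(0,1/2]$. Then $T^*(n,k,d,s)\ge\frac1{2\pi}\ln\bigl(\lfloor n/n'\rfloor/3\bigr)$.
\end{lemma}

\begin{proof}
Take $m=\lfloor n/n'\rfloor$ disjoint copies of $\Phi$, pad with isolated variables, and add $c^*$ to each copy independently with probability $1/2$. An exact learner must recover all $m$ choices. Within one copy, the two possible laws of $T$ samples are at total variation distance $1-(1-\pi)^T$. The copies are independent, so the best success probability is
\[
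\Bigl(1-\tfrac12(1-\pi)^T\Bigr)^m\le\exp\Bigl(-\tfrac m2e^{-2\pi T}\Bigr).
\]
This is at least $1/3$ only if $me^{-2\pi T}\le2\ln3<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $d$ positive clauses that share a common set of $s$ variables and are otherwise disjoint. Let $c^*$ be one of them, and let $\Phi$ consist of the others. At least half of all assignments satisfy $\Phi$, so $0<\pi\le2^{1-k}(1-2^{-r})^{d-1}$. Lemma~\ref{lem:rare} gives $T^*=\Omega(2^k\exp(d2^{-r})\log n)$.

For the other bound, take $k$ groups of $m=\lfloor n/k\rfloor$ variables. Choose $\Phi$ uniformly among the $(m!)^{k-1}$ formulas consisting of $m$ disjoint positive clauses, each with one variable from every group. These formulas have distinct solution sets. The relative entropy of $\mu_\Phi$ with respect to the uniform distribution is $-m\ln(1-2^{-k})\le m2^{1-k}$. So $T$ samples have mutual information at most $Tm2^{1-k}$ with $\Phi$. By Fano's inequality, success probability $1/3$ requires
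\[
Tm2^{1-k}+\ln2\ge\tfrac13(k-1)m\ln(m/e).
\]
Hence $T=\Omega(k2^k\log n)$ for large $n$.
\end{proof}

\subsection{Forcing gadgets}

\begin{definition}
Let $t<k$. A \emph{$(d',t)$-gadget} consists of a set $S$ of $k$ variables and clause families $G_0,\dots,G_k$, pairwise variable-disjoint outside $S$, such that
\begin{itemize}
\item their union is a $(k,d',s)$-CNF formula;
\item each clause contains at most $t$ variables of $S$, all as positive literals;
\item each $G_i$ is unsatisfiable when $S$ is set to all $0$, and satisfiable when $S$ is set to all $1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:chain}
Suppose a $(d',t)$-gadget exists. Then for every $h\ge1$ there are a satisfiable $(k,d'+1,s)$-CNF formula $\Phi_h$ and a $k$-clause $c^*$ that is violated under $\mu_{\Phi_h}$ with probability in $(0,2^{-h}]$. The formula has at most $n_1h$ variables, where $n_1$ depends only on the gadget. If $t\le s$, then $\Phi_h\wedge c^*$ is also a $(k,d'+1,s)$-CNF formula.
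\end{lemma}

\begin{proof}
Shrink each $G_i$ to a minimal subfamily that is unsatisfiable given $S=0$. It is satisfiable given $S=1$, so it contains a clause $c_i$ that meets $S$. Replace one literal of $c_i$ outside $S$ by $\neg z_i$, where $z_i$ is a new variable. Given $S=0$, the family $G_i\setminus\{c_i\}$ is satisfiable, and all its solutions violate $c_i$. So given $S=0$ the modified family is satisfiable and forces $z_i=0$.

Let $\Phi_h$ consist of $h$ copies of the modified gadget, where the set $S^{(j+1)}$ of copy $j+1$ is identified with $\{z^{(j)}_1,\dots,z^{(j)}_k\}$. Let $c^*$ be the positive clause on $S^{(1)}$. Clauses from different copies share at most one variable, and $c^*$ shares at most $t$ variables with each clause. All degrees are at most $d'+1$, even with $c^*$ included.

Solutions violating $c^*$ exist. In each of them, all sets $S^{(j)}$ and all variables $z^{(j)}_i$ are $0$. Given such a solution, set every $S^{(j)}$ to all $1$ and give the $h$ variables $z^{(j)}_0$ arbitrary values. The result is a solution: the modified clauses are satisfied through $S^{(j)}$, and the other clauses contain the changed variables only positively. Distinct solutions violating $c^*$ yield disjoint sets of $2^h$ solutions in this way.
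\end{proof}

Both constructions below use a first-moment fact. \emph{Any list of at least $2^wN$ sets of size $w$, on $N$ variables, can be given signs so that the resulting clauses are unsatisfiable.} Indeed, with random signs the expected number of solutions is at most $2^N(1-2^{-w})^{2^wN}<1$.

\begin{lemma}\label{lem:linear}
A $(k2^k,1)$-gadget exists.
\end{lemma}

\begin{proof}
Let $q\ge k2^k$ be prime. On the $kq$ variables $\{0,\dots,k-1\}\times\mathbb F_q$, take the sets $\{(x,\alpha x+\alpha'):0\le x<k\}$, where $\alpha'\in\mathbb F_q$ and $\alpha$ ranges over $k2^k$ fixed slopes. These $2^k\cdot kq$ sets pairwise share at most one variable, and every degree is $k2^k$. Choose unsatisfiable signs and pass to a minimally unsatisfiable subformula. Replace one literal of one clause by a new positive variable $v\in S$. The result is unsatisfiable for $v=0$ and satisfiable for $v=1$. Take $k+1$ copies that share only $v$.
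\end{proof}

\begin{lemma}\label{lem:pack}
Let $1\le t<k$ and $N\ge2k^4$ be integers, and put $m=(k+1)2^{k-t}N$. An $(m,t)$-gadget exists if $m\xi\le1$, where
\[
\xi=\binom kt^{-1}\sum_{i\ge0}\binom ki^2\Bigl(\frac{k^2}N\Bigr)^{\max\{0,\;s+1-t+i\}}.
\]
\end{lemma}

\begin{proof}
A \emph{support} is the union of a $t$-subset of $S$ and a $(k-t)$-subset of a separate set $A$ of size $N$. Compare a uniformly random support with a fixed one. They share exactly $t-i$ elements of $S$ with probability at most $\binom ki^2/\binom kt$. Independently, they share at least $a\ge0$ elements of $A$ with probability at most $(k^2/N)^a$. So each support meets at most a fraction $\xi$ of all supports in more than $s$ elements. We can therefore choose, greedily, $m$ supports with pairwise intersections at most $s$.

Split them into $k+1$ groups of size $2^{k-t}N$, and give each group its own copy of $A$. Use positive signs on $S$. In each group, choose the signs on $A$ so that the clauses restricted to $A$ are unsatisfiable. Since $t\ge1$, setting $S$ to all $1$ satisfies every clause. No degree exceeds the number $m$ of clauses.
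\end{proof}

\subsection{Exponential lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
It suffices to find a $(d',t)$-gadget with $t\le s$ and $\log(d'+1)\le\kappa+O(\log k)$. Lemmas~\ref{lem:chain} and~\ref{lem:rare}, with $h=\lfloor n/(9n_1)\rfloor$, then give $T^*\ge2^{h-1}$ for large $n$.

If $\kappa\ge k-1$, use Lemma~\ref{lem:linear}. Otherwise $\kappa=r+2\sqrt g$ and $2\sqrt g<s-1$. Put
\[
\ell=\lfloor\sqrt g\rfloor+1,\qquad t=s-\ell\ge1,\qquad N=8k^62^\ell.
\]
From $\binom ki\le k^i$ and $N\ge2k^4$ we get $\xi\le2(k^2/N)^{\ell+1}/\binom kt$. Also $\binom kt\ge k^{-\ell}\binom ks\ge k^{-\ell}2^{r-g}$. Since $\ell^2\ge g$,
\[
m\xi\le2(k+1)k^2\Bigl(\frac{2k^3}N\Bigr)^{\ell}2^g\le(4k^3)^{1-\ell}\,2^{g-\ell^2}\le1.
\]
Lemma~\ref{lem:pack} gives a gadget with $\log m=r+2\ell+O(\log k)=\kappa+O(\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valiant}(c)]
The function $H_2(\zeta)+\zeta-1$ is strictly concave and vanishes at $\zeta_0$ and at $1$, so it is positive between them. Choose $0<\varepsilon<1/4$ such that $\zeta+2\varepsilon<1$ and
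\[
H_2(\zeta+2\varepsilon)-2H_2(2\varepsilon)>1-\zeta-2\varepsilon.
\]
In Lemma~\ref{lem:pack} take $j=\lfloor2\varepsilon k\rfloor$, $t=s+j$ and $N=2k^4$. In the sum defining $\xi$, a term with $i<j$ is at most $\binom kj^2$, and a term with $i\ge j$ is at most $2^{-(i-j+1)}\binom kj^2$. Hence
\[
m\xi\le k^{O(1)}\,2^{k-t}\binom kj^2\Big/\binom kt,
\]
which tends to $0$ as $k\to\infty$ by the choice of $\varepsilon$. Moreover, $\log(m+1)\le(1-\zeta-\varepsilon)k$ for large $k$.

Apply Lemma~\ref{lem:chain} with $h=\lfloor n/n_1\rfloor$, and pad with isolated variables. Some solution violates $c^*$, so Valiant's algorithm is correct only if a sample violates $c^*$. With $T$ samples, this has probability at most $T2^{-h}$.
\end{proof}

\end{document}
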